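# N-Body Confinement from Gauged Nonrelativistic Translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar nonrelativistic particles of equal mass coupled to the translational Chern–Simons term with strength $\lambda$, in the model of Lukierski, Stichel and Zakrzewski. The known confined solutions of this model involve two particles and end on a singularity after a finite time. We show that three or more particles can be confined for all time without meeting any singularity. A nonzero set of conserved covariant velocities admits a bounded motion if and only if the velocities are not collinear. For every $N\ge3$ the bound motions we construct fill an open region of phase space, are stable, and all have the period $|\lambda|/2$. For $N=3$ we classify the final motions. A solution which remains regular is either asymptotically free or periodic, and in the second case all distances stay below $|\lambda|\sqrt{19H/12}$, where $H$ is the energy. Bohr–Sommerfeld quantization of the orbits of period $|\lambda|/2$ gives the energies $4\pi\hbar n/|\lambda|$ for every $N\ge3$.

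## 1 Introduction

This paper concerns the bound states of planar particles whose only interaction comes from gauging the time-dependent translations $x_i'=x_i'(\vec x,t)$.

Lukierski, Stichel and Zakrzewski [1,2] took the translational Chern–Simons term as the action of the corresponding dreibein fields. They eliminated the fields and obtained an $N$-particle system which is free in locally defined flat coordinates. For $N=2$ they found a geometric bag: the symplectic structure degenerates on a circle $r=r_0$, which separates an interior from an exterior region. The interior classical solutions exist only for a finite time, and the discrete quantum levels come from a Dirichlet condition imposed at $r_0$.

The two-body analysis was extended to particles with Chern–Simons charges in [3], and a related two-body bag was found in [4]. In one space dimension, with a different field action, Stichel obtained bags for two and three particles [5]. In all these cases the wall of the bag is a singularity. We know of no earlier treatment of confinement in the planar model for $N\ge3$, nor of any bounded solution of it which is regular for all time.

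Our main result is that such solutions exist for every $N\ge3$. Let $\lambda\neq0$, let all masses be 1, and put $T=|\lambda|/2$. The covariant velocities $\xi_\alpha$ are conserved and sum to zero, and we assume that they do not all vanish. A *motion* is a solution without collisions on which the symplectic structure is nondegenerate. We prove the following statements.

**(A)** If the $\xi_\alpha$ are collinear, as they always are for $N=2$, no motion defined for all $t\ge0$ is bounded. If they are not collinear, there are periodic motions with these velocities, of minimal period $T$ and arbitrarily small diameter. Along these motions the metric at each particle is also nondegenerate.

**(B)** These motions are Lyapunov stable. They lie in an open subset of the full $(4N-4)$-dimensional phase space in which every motion has period $T$.

**(C)** For $N=3$, every motion defined for all $t\ge0$ with non-collinear velocities is either asymptotically free or periodic. The periodic ones are stable, their periods are multiples of $T$, and they satisfy
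$$|\vec x_\alpha-\vec x_\beta|<|\lambda|\sqrt{19H/12}.\tag{1.1}$$

Three particles thus bind although two cannot, a classical counterpart of Borromean binding [6]. By (B) the model is isochronous in the sense of Calogero [7].

The plan is as follows. Sect. 2 recalls the reduced dynamics of [1]. Sect. 3 treats collinear velocities, the possible periods and stability. The bound motions are constructed in Sect. 4, which completes the proofs of (A) and (B). Sect. 5 proves (C) and shows that the assumption on the masses cannot simply be dropped. Sect. 6 gives the semiclassical quantization, and Sect. 7 lists some open questions.

## 2 The Reduced Particle Dynamics

### 2.1 Equations of motion

We write the positions $z_\alpha$ and the covariant velocities $\xi_\alpha$ as complex numbers, with
$$a\cdot b=\mathrm{Re}\,\bar ab,\qquad a\wedge b=\mathrm{Im}\,\bar ab,\qquad z_{\alpha\beta}=z_\alpha-z_\beta,\qquad\theta_{\alpha\beta}=\arg z_{\alpha\beta}.$$
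The branches are chosen so that $\theta_{\alpha\beta}=\theta_{\beta\alpha}$; changing them by constant multiples of $\pi$ has no effect on the dynamics. Complex conjugation reverses the sign of $\lambda$, so from now on
$$\lambda>0,\qquad\kappa=\frac{\lambda}{4\pi},\qquad T=2\pi\kappa.$$

The reduced system of [1, Sect. 5] is
$$L=\sum_\alpha p_\alpha\cdot\dot z_\alpha-H-v\cdot\sum_\alpha\xi_\alpha,\qquad H=\frac12\sum_\alpha|\xi_\alpha|^2,\tag{2.1}$$
where $p_\alpha$ is the gradient with respect to $z_\alpha$ of
$$F=\sum_\alpha\xi_\alpha\cdot z_\alpha-\kappa\sum_{\alpha<\beta}(\xi_\alpha\cdot\xi_\beta)\,\theta_{\alpha\beta}.\tag{2.2}$$
Its equations are
$$\sum_\alpha\xi_\alpha=0,\qquad\dot\xi_\alpha=0,\qquad\dot z_\alpha-\kappa\sum_{\beta\ne\alpha}\xi_\beta\,\dot\theta_{\alpha\beta}=\xi_\alpha+v.\tag{2.3}$$

The multiplier $v(t)$ describes a gauge translation. We therefore work in the space $V$ of relative configurations, which is $\mathbb C^N$ modulo common translations, and regard $\xi$ as a vector of $V$ as well. The words "bounded" and "periodic" refer to $V$.

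The flat coordinates of [1] are
$$y_\alpha=z_\alpha-\kappa\sum_{\beta\neq\alpha}\xi_\beta\,\theta_{\alpha\beta}.\tag{2.4}$$
Their derivative with respect to $z$ is the real-linear map $A=1-\kappa W_z$ of $V$, where
$$(W_z\delta)_\alpha=\sum_{\beta\ne\alpha}\xi_\beta\,\mathrm{Im}\frac{\delta_{\alpha\beta}}{z_{\alpha\beta}}.\tag{2.5}$$
The last equation of (2.3) reads
$$\dot y=A\dot z=\xi.\tag{2.6}$$

We call $(z,\xi)$ *regular* if all $z_{\alpha\beta}\ne0$ and $\Delta:=\det A\neq0$. This is the nondegeneracy condition (5.16) of [1]. Near a regular point, $(y,\xi)$ are canonical coordinates and (2.6) is an analytic differential equation for $z$. For $N=2$ the equation $\Delta=0$ describes the wall $r=r_0$. A motion consists of regular points.

### 2.2 Angular momentum and symmetries

Define
$$\Lambda(z)=\sum_\alpha\bar\xi_\alpha z_\alpha,\qquad J=\sum_\alpha z_\alpha\wedge\xi_\alpha=-\mathrm{Im}\,\Lambda(z),\qquad V_0=\{\mathrm{Im}\,\Lambda=0\}.$$
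The real dimension of $V_0$ is $2N-3$, and $\xi\in V_0$ because $\Lambda(\xi)=2H$. From (2.5) we have
$$W_zz=0,\qquad W_z(iz)=-\xi,\qquad W_zV\subset V_0.\tag{2.7}$$
The second relation uses $\sum\xi_\alpha=0$, and the third uses the antisymmetry of $\xi_\alpha\wedge\xi_\beta$. By (2.6) and (2.7), the angular momentum $J$ is conserved.

The map $(z,\xi)\to(cz,c\xi)$, with $c\ne0$ complex, takes motions to motions without changing the time.

## 3 General Properties of the N-Body Motions

### 3.1 Collinear velocities

After a rotation we may assume that all $\xi_\alpha$ are real. By (2.3), each $z_{\alpha\beta}$ then moves on a horizontal line and avoids 0. Hence $\theta_{\alpha\beta}$ stays in an interval of length $\pi$. Integrating (2.6) gives $z(t)=t\xi+O(1)$, which is unbounded. This proves the first part of (A).

### 3.2 The possible periods

Suppose that a motion has period $\tau$ and that $z_{\alpha\beta}$ winds $k_{\alpha\beta}$ times around 0 in this time. Put $u_{\alpha\beta}=Tk_{\alpha\beta}-\tau$. Integrating (2.3) shows that $\sum_{\beta\ne\alpha}u_{\alpha\beta}\xi_\beta$ is independent of $\alpha$. Therefore
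$$u_{\alpha\beta}(\xi_\alpha-\xi_\beta)=\sum_{\gamma\ne\alpha,\beta}(u_{\alpha\gamma}-u_{\beta\gamma})\,\xi_\gamma.\tag{3.1}$$

For $N\geq3$, call $\xi$ *nonresonant* if, for each pair $\alpha\neq\beta$, the $N-2$ numbers $(\xi_\alpha-\xi_\beta)\wedge\xi_\gamma$ with $\gamma\neq\alpha,\beta$ are rationally independent. Almost every $\xi$ is nonresonant. For $N=3$ the condition means exactly that $\xi$ is not collinear.

Let $\xi$ be nonresonant. The wedge product of (3.1) with $\xi_\alpha-\xi_\beta$ gives $k_{\alpha\gamma}=k_{\beta\gamma}$ for all distinct $\alpha,\beta,\gamma$. All winding numbers are therefore equal, and (3.1) gives $u_{\alpha\beta}=0$. Thus
$$k_{\alpha\beta}=k\ \text{ for all pairs},\qquad\tau=kT.\tag{3.2}$$

### 3.3 Stability

*If a periodic motion satisfies (3.2), then so does every motion with sufficiently close initial data $(z',\xi')$.* Nonresonance is not needed here.

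Fix a branch $y^{\rm loc}$ of (2.4) near the initial point of the periodic motion. The perturbed motion exists for $0\le t\le kT$ and stays close to the periodic one. At $t=kT$ each of its angles therefore exceeds the local branch by $2\pi k$. Since $\sum_{\beta\ne\alpha}\xi'_\beta=-\xi'_\alpha$, the continued value of $y$ is
$$y^{\rm loc}(z'(kT),\xi')+kT\xi'.$$
By (2.6) it also equals $y^{\rm loc}(z'(0),\xi')+kT\xi'$. The map $(z,\xi)\to(y^{\rm loc},\xi)$ is injective near a regular point, so $z'(kT)=z'(0)$.

Closeness over one period now implies closeness for all time, which is Lyapunov stability. Statement (B) thus follows once we have a motion satisfying (3.2) with $k=1$.

Multivalued flat coordinates are familiar from $(2+1)$-dimensional gravity [8], and monodromy is also the usual source of isochrony [7]. In the present model, one full turn of all pairs shifts $y$ by exactly the distance it travels in the time $T$.

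## 4 Construction of the Bound Motions

Throughout this section $\xi$ is not collinear. We look for a small configuration which rotates with nearly constant shape.

Let $e\in V$ be free of collisions, with $\Lambda(e)=0$. Then $\rho e\in V_0$ for every $\rho\in\mathbb C$. We call $e$ a *core* if two conditions hold.

1. The map $W_e$ has rank $2N-3$. By (2.7) its kernel is then $\mathbb Re$ and its image is $V_0$, so the equation $W_e\delta(\rho)=\rho e$ determines $\delta(\rho)$ modulo $\mathbb Re$.
2. The real quadratic form
$$q(\rho)=\mathrm{Im}\big[\rho\,\Lambda(\delta(\rho))\big]\tag{4.1}$$
is negative definite.

Both conditions are open within the hyperplane $\Lambda=0$. We first show that a core produces periodic motions, and then that cores always exist.

### 4.1 From a core to a periodic motion

Choose a complex subspace $S$ with $V=\mathbb Ce\oplus S$. Write $z=\rho(e+\sigma)$, where $\rho=re^{i\varphi}$ and $\sigma\in S$ is small. Put
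$$w_\alpha(\sigma)=\sum_{\beta\ne\alpha}\xi_\beta\,\mathrm{Im}\log\Big(1+\frac{\sigma_{\alpha\beta}}{e_{\alpha\beta}}\Big).$$
Then $w(\sigma)\in V_0$, $w(\sigma)=W_e\sigma+O(|\sigma|^2)$, and
$$A\,dz=dz-\kappa\,dw+\kappa\,\xi\,d\varphi.\tag{4.2}$$

Let $\Pi z=z+iJ(z)\,\xi/2H$, which is a projection onto $V_0$. Consider the equation
$$\Pi\big[\rho(e+\sigma)\big]-\kappa\,w(\sigma)+\kappa s\,\xi=0\tag{4.3}$$
in $V_0$, for the unknowns $\sigma\in S$ and $s\in\mathbb R$. It is real analytic, including at $\rho=0$. By (2.7), its linearization at the origin is
$$\rho e-\kappa W_e(\sigma+ise)=0.$$
By condition 1, $W_e$ maps $S\oplus i\mathbb Re$ bijectively onto $V_0$. The implicit function theorem gives analytic solutions $\sigma(\rho)$ and $s(\rho)$, vanishing at $\rho=0$, with
$$\sigma+ise=\kappa^{-1}\delta(\rho)+O(|\rho|^2)\pmod{\mathbb Re}.$$

Let $\Sigma$ be the surface $z=\rho(e+\sigma(\rho))$, $\rho\neq0$. On $\Sigma$, equations (4.1)–(4.3) give
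$$\kappa J=-q(\rho)+O(|\rho|^3),\qquad A\,dz=-\frac{i\xi}{2H}\,dJ+\kappa\,\xi\,d(\varphi-s).\tag{4.4}$$

For small $\epsilon>0$, the level set $\kappa J=\epsilon^2$ near $\rho=0$ is given by $r\,[-q(e^{i\varphi})+O(r)]^{1/2}=\epsilon$. By condition 2 and the implicit function theorem, it is a closed curve
$$r=\epsilon\,[-q(e^{i\varphi})]^{-1/2}+O(\epsilon^2),\qquad dr/d\varphi=O(\epsilon).\tag{4.5}$$
Along this curve define the time by
$$t=\kappa\big(\varphi-s(\rho)\big).$$
Then $dt/d\varphi=\kappa(1+O(\epsilon))>0$, and $t$ increases by exactly $T$ in one turn. By (4.4) we have $A\dot z=\xi$.

We have obtained a collision-free solution of period $T$ and diameter $O(\epsilon)$. Every $z_{\alpha\beta}=\rho(e_{\alpha\beta}+\sigma_{\alpha\beta})$ winds once, so the period is minimal and (3.2) holds with $k=1$.

It remains to check that $\Delta\ne0$. Suppose that $A\,\delta z=0$ at a point of the curve, and let $\delta\rho,\delta\sigma,\delta\varphi$ be the corresponding variations. By (2.7), $\delta J=0$, so $\Pi\,\delta z=\delta z$. By (4.2), the triple $(\delta\rho,\delta\sigma,\delta\varphi)$ then solves the linearization of (4.3) at that point, with $\delta\varphi$ in the place of $\delta s$.

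This linearization has a unique solution for given $\delta\rho$. Hence $\delta z$ is tangent to $\Sigma$ and $\delta(\varphi-s)=0$. As $\delta J=0$, it is tangent to the curve (4.5). On that curve $d(\varphi-s)$ does not vanish, so $\delta z=0$.

### 4.2 The core for three particles

For $N=3$ put
$$a_1=z_2-z_3,\quad a_2=z_3-z_1,\quad a_3=z_1-z_2,\qquad D=\xi_1\wedge\xi_2=\xi_2\wedge\xi_3=\xi_3\wedge\xi_1\neq0.$$
Formulae with explicit indices also hold after cyclic permutation. If $\vartheta_\gamma$ is the variation of $\arg a_\gamma$ in the direction $\delta$, then
$$a_1(W\delta)=\xi_1(\vartheta_3-\vartheta_2)-(\xi_2-\xi_3)\,\vartheta_1.\tag{4.6}$$

Since $\Lambda=\bar\xi_2a_1-\bar\xi_1a_2$, the triangle $e$ with sides $a_\gamma=\bar\xi_\gamma$ satisfies $\Lambda(e)=0$. It is the mirror image of the triangle of velocities. We show that it is a core.

Let
$$P=\xi_1\xi_2\xi_3,\qquad Q=\sum_\gamma|\xi_\gamma|^2\xi_\gamma.$$
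Put $g_\gamma=|\xi_\gamma|^2$. Using $2\,\xi_1\cdot\xi_2=g_3-g_1-g_2$ and then Heron's formula, we find
$$9|P|^2-|Q|^2=\Big(\sum g_\gamma\Big)\Big(2\sum_{\beta<\gamma}g_\beta g_\gamma-\sum g_\gamma^2\Big)=8HD^2>0.\tag{4.7}$$

Write the sides of $\delta$ as $\bar\xi_\gamma\chi_\gamma$, and put $\Lambda(\delta)=\bar P\mu$. Then $\vartheta_\gamma=\mathrm{Im}\,\chi_\gamma$ and $\chi_1-\chi_2=\mu\bar\xi_3$. The functional $M=\sum\xi_\gamma a_\gamma$ has $M(e)=2H$. From (4.6) and $\sum\xi_\gamma^3=3P$ we obtain
$$M(W_e\delta)=2\sum_{\rm cyc}\xi_1^2(\vartheta_3-\vartheta_2)=-2\sum_\gamma\xi_\gamma^2\,\mathrm{Im}(\mu\bar\xi_\gamma)=i\,(Q\mu-3P\bar\mu).\tag{4.8}$$

By (4.7), this expression vanishes only for $\mu=0$, that is, for $\delta\in\mathbb Ce$. Together with (2.7), this shows that $\ker W_e=\mathbb Re$, which is condition 1.

If $W_e\delta=\rho e$, then (4.8) equals $2H\rho$, and so $\mu=i(\bar Q\rho-3P\bar\rho)/4D^2$. Therefore
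$$q(\rho)=-\frac{3|P|^2|\rho|^2-\mathrm{Re}(\bar P\bar Q\rho^2)}{4D^2}.\tag{4.9}$$
This form is negative definite by (4.7), which is condition 2.

To first order in $\epsilon$, the three particles thus form a triangle of fixed shape. It rotates with angular velocity $4\pi/\lambda$, and its size is given by (4.5) and (4.9). For an equilateral triangle of velocities, $Q=0$ and the size is constant to this order.

### 4.3 Two auxiliary functions

Let $\zeta_1,\dots,\zeta_m$ span the plane, and let $\eta\ne0$. *Neither of the functions*
$$f(d)=\sum_\gamma\frac{\eta\wedge\zeta_\gamma}{d_\gamma},\qquad g(d)=\sum_{\beta<\gamma}\frac{(\zeta_\beta\wedge\zeta_\gamma)(d_\beta\wedge d_\gamma)}{|d_\beta|^2|d_\gamma|^2}\tag{4.10}$$
*vanishes identically on the hyperplane $\sum\bar\zeta_\gamma d_\gamma=0$ of $\mathbb C^m$.*

Indices with $\zeta_\gamma=0$ play no role and may be discarded. The real numbers $\eta\wedge\zeta_\gamma$ are not all zero.

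If $m=2$, the ratio $d_1/d_2=-\bar\zeta_2/\bar\zeta_1$ is not real. This gives $f\neq0$ and $g\ne0$.

If $m\ge3$, the linear forms $d_\gamma$ are pairwise non-proportional on the hyperplane, so the poles of $f$ cannot cancel. For $g$, relabel so that $\zeta_2,\dots,\zeta_m$ still span the plane. Apply the result for $f$ to these vectors, with $\eta=\zeta_1$, and choose $d_2,\dots,d_m$ on their hyperplane with $f\ne0$. Now put $d_1=\epsilon u$ with $|u|=1$, and shift $d_2$ by $O(\epsilon)$ to preserve the constraint. Then $g=\epsilon^{-1}\,u\wedge\bar f+O(1)$, which is nonzero for suitable $u$ and small $\epsilon$.

Both functions are real analytic on the connected set where all $d_\gamma\neq0$. Their zeros in the hyperplane are therefore nowhere dense.

### 4.4 Adding a particle

We now prove by induction on $N$ that a core exists. Let $N\ge4$.

*Choice of a pair.* There are two unequal velocities whose replacement by their sum leaves a non-collinear system. To see this, pick two linearly independent velocities. If the other $N-2$ are not all equal, merge two unequal ones among them. Otherwise their common value $c$ is linearly independent of each of the two picked velocities, because the total sum is zero. We then merge one of the picked velocities with one copy of $c$.

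Label the merged pair $1,2$ and put $\eta=\xi_1-\xi_2\ne0$. Primes will refer to the merged system, which has labels $2,\dots,N$ and $\xi_2'=\xi_1+\xi_2$. The index $\gamma$ runs from 3 to $N$.

By induction the merged system has a nonempty open set of cores. The $\xi_\gamma$ span the plane, and $\Lambda'(e')=-\sum\bar\xi_\gamma e'_{2\gamma}$. By Sect. 4.3 we can therefore choose a core $e'$ and a unit complex number $u$ such that
$$\mathrm{Im}(uf)\ne0,\qquad f=\sum_\gamma\frac{\eta\wedge\xi_\gamma}{e'_{2\gamma}}.\tag{4.11}$$

*Splitting the particle.* Define $e=e(\epsilon)$ by $e_2=e_2'$, $e_1=e_2'+\epsilon u$ and $e_\gamma=e'_\gamma$, except that one $e_\gamma$ with $\xi_\gamma\neq0$ is shifted by $-\epsilon u\bar\xi_1/\bar\xi_\gamma$. Then $\Lambda(e)=0$, and $e$ is free of collisions for small $\epsilon\neq0$. We claim that it is a core.

Fix a real complement $X'$ of $\mathbb Re'$ in $V'$. Consider the variations
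$$\delta'=(\delta_2,\dots,\delta_N)\in X',\qquad\delta_1=\delta_2+\epsilon u\chi,\quad\chi\in\mathbb C.$$
They form a space of real dimension $2N-3$.

As coordinates of a vector $b\in V_0$ we use
$$R_1=\eta\cdot b_{12},\qquad R_2=\epsilon^{-1}\,\eta\wedge b_{12},\qquad R'=\Pi'(b_2,\dots,b_N)\in V_0'.$$
To see that these are coordinates, note that
$$\Lambda(b)=\Lambda'(b_2,\dots,b_N)+\bar\xi_1b_{12}.\tag{4.12}$$
If $R_1=R_2=0$, then $b_{12}=0$ and $(b_2,\dots,b_N)$ lies in $V'_0$, so $R'=0$ forces $b=0$. The dimensions agree.

For $b=W_e\delta$, formula (2.5) gives exactly
$$b_{12}=-\eta\,\mathrm{Im}\,\chi+\epsilon\sum_\gamma\xi_\gamma\,\mathrm{Im}\frac{u\,(\chi e_{2\gamma}-\delta_{2\gamma})}{e_{1\gamma}e_{2\gamma}}.$$
The map $(\delta',\chi)\to(R_1,R',R_2)$ therefore has a limit as $\epsilon\to0$, namely
$$\begin{aligned}R_1&=-|\eta|^2\,\mathrm{Im}\,\chi,\\R'&=W'_{e'}\delta'+\mathrm{Im}\,\chi\;\Pi'(\xi_1,0,\dots,0),\\R_2&=\mathrm{Im}(uf\chi)+(\text{terms linear in }\delta').\end{aligned}\tag{4.13}$$

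This system is triangular in the unknowns $\mathrm{Im}\,\chi$, $\delta'$, $\mathrm{Re}\,\chi$. It is invertible by (4.11) and by condition 1 for $e'$. Hence $W_e$ has rank $2N-3$ for small $\epsilon\ne0$.

The coordinates of $b=\rho e$ tend to $R_1=0$, $R'=\rho e'$, $R_2=\eta\wedge(\rho u)$. The solution of $W_e\delta=\rho e$ therefore converges, with $\mathrm{Im}\,\chi\to0$ and $\delta'\to\delta'(\rho)$, while $\chi$ stays bounded. By (4.12), $\Lambda(\delta)\to\Lambda'(\delta'(\rho))$. So $q\to q'$, and $q$ is negative definite for small $\epsilon$. This completes the induction.

### 4.5 The metric at the particles

In [1] the dreibein is also required to be nondegenerate at each particle. At particle $\alpha$ it is the real-linear map $1-\kappa G_\alpha(z)$ of the plane, where
$$G_\alpha(z)\,u=\sum_{\beta\neq\alpha}\xi_\beta\,\mathrm{Im}\frac{u}{z_{\alpha\beta}}.$$
The determinant of $G_\alpha(e)$ is the function $g$ of (4.10), with $\zeta_\beta=\xi_\beta$ and $d_\beta=e_{\alpha\beta}$. Since cores form an open set, Sect. 4.3 lets us choose one with all $N$ determinants nonzero. Along the orbit (4.5) we then have
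$$\det\big(1-\kappa G_\alpha(z)\big)=\kappa^2r^{-2}\big[\det G_\alpha(e)+O(\epsilon)\big]\ne0.$$
This completes the proofs of (A) and (B).

## 5 Three Body Problem

We now consider all three-body motions with non-collinear velocities, without any smallness assumption. We keep the notation of Sect. 4.2 and label the particles so that $D>0$.

### 5.1 Separated equations

Define
$$U_\gamma=\frac{\xi_\gamma\wedge a_\gamma}{2\kappa D},\qquad K=\frac{J}{2\kappa D},\qquad\psi_\gamma=\arg\frac{a_\gamma}{\xi_\gamma},$$
with $\psi_\gamma$ continuous along the motion. Note that $U_\gamma$ has the sign of $\sin\psi_\gamma$.

From $J=\xi_1\wedge a_2-\xi_2\wedge a_1$ and $\xi_3\wedge a_3=(\xi_1+\xi_2)\wedge(a_1+a_2)$ we get
$$(\xi_3-\xi_2)\wedge a_1=2\kappa D\,(U_2-U_3+K).$$
Since $\xi_1\wedge(\xi_2-\xi_3)=2D$, it follows that
$$a_1=\kappa\big[(U_2-U_3+K)\,\xi_1+U_1\,(\xi_2-\xi_3)\big].\tag{5.1}$$
Thus $(U_1,U_2,U_3,K)$ are linear coordinates on $V$.

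By (4.6) and (2.7), the vector $A\,dz$ has the coordinates $(dU_\gamma+d\psi_\gamma,\,dK)$. Consequently
$$\Delta=\det\frac{\partial(U+\psi)}{\partial U}\bigg|_{K},\tag{5.2}$$
and the equations of motion integrate to
$$\psi_\gamma+U_\gamma=\tau_\gamma:=\frac t\kappa+c_\gamma,\qquad K=\text{const}.\tag{5.3}$$

If $\psi_\gamma=j\pi$ with $j$ an integer, then $U_\gamma=0$, and so $\tau_\gamma=j\pi$. Hence $\psi_\gamma$ can take the value $j\pi$ at only one time. For a motion defined on $t\ge0$, this leaves two possibilities for each side of the triangle.

- The side is *free*: $\psi_\gamma$ is bounded, and $U_\gamma=t/\kappa+O(1)$.
- The side is *locked*: $\psi_\gamma$ is unbounded. It is bounded below because $\tau_\gamma$ is, so it passes through all sufficiently large multiples of $\pi$, each at the same time as $\tau_\gamma$. Between these times both lie in the same interval $(j\pi,(j+1)\pi)$.

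For a locked side we therefore have, at all late times,
$$|U_\gamma|<\pi,\qquad\mathrm{sgn}\,U_\gamma=\mathrm{sgn}\sin\tau_\gamma.\tag{5.4}$$
If side 1 is locked, (5.1) also gives
$$\mathrm{sgn}(U_2-U_3+K)=(-1)^j\quad\text{when }\tau_1=j\pi.\tag{5.5}$$

### 5.2 Final motions

*The three sides are either all free or all locked.* Suppose that side 1 is locked. If exactly one of the other sides were free, then $U_2-U_3$ would tend to $\pm\infty$, contradicting (5.5).

Suppose that both are free. Then $U_2-U_3$ is bounded, so $a_1$ is bounded by (5.1), while $|a_2|\to\infty$. Since $a_3=-a_2(1+a_1/a_2)$, equation (5.3) gives at late times
$$U_2-U_3+K=C+\mathrm{Arg}(1+a_1/a_2),$$
where $C$ is a constant and $\mathrm{Arg}$ is the principal value. The sign changes in (5.5) force $C=0$. At the times $\tau_1=j\pi$, formula (5.1) now yields
$$|a_1|\le2\kappa|\xi_1|\,\frac{|a_1|}{|a_2|}.$$
This is impossible for large $j$, because $a_1\ne0$. In particular, no pair remains bound while the third particle escapes.

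*If all sides are free, the motion is asymptotically free.* The angles are bounded, so $z=t\xi+O(1)$. The $\xi_\alpha$ are distinct, so the angles converge. By (2.4) and (2.6), $z(t)-t\xi$ tends to a constant.

*If all sides are locked, the motion is periodic.* For large integers $m$, the points $U(mT)$ lie in the cube $[-\pi,\pi]^3$. By (5.3), they all solve the same three equations
$$\mathrm{Im}\Big[e^{i(U_\gamma-c_\gamma)}\,\frac{a_\gamma(U)}{\xi_\gamma}\Big]=0.\tag{5.6}$$
By (5.1), these equations are real analytic on all of $\mathbb R^3$. Each $U(mT)$ is an isolated solution, by (5.2) and $\Delta\neq0$.

The family of connected components of a real analytic set is locally finite [9]. Hence (5.6) has only finitely many isolated solutions in the cube. Two of the points $U(mT)$ coincide, and uniqueness for (2.6) makes the whole motion periodic.

By Sects. 3.2 and 3.3, its minimal period is a multiple of $T$ and it is stable.

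### 5.3 The size of the bag

For a periodic motion, (5.4) and (5.5) hold at all times. They imply $|K|<2\pi$, that is, $|J|<\lambda D$. Then (5.1) gives
$$|a_1|<\lambda\Big(|\xi_1|+\tfrac14|\xi_2-\xi_3|\Big).$$
Since $\frac32|\xi_1|^2+\frac12|\xi_2-\xi_3|^2=2H$, the Cauchy–Schwarz inequality yields (1.1). This completes the proof of (C).

The bound region also has finite Liouville volume at bounded energy. The Liouville measure is $|\Delta|\,dz\,d\xi$, and (5.1)–(5.2) give
$$|\Delta|\le\text{const}\cdot\prod_\gamma\Big(1+\frac{\kappa\sqrt H}{|a_\gamma|}\Big).$$
The right-hand side is locally integrable on the four-dimensional space $V$. By (1.1), (B) and scaling, the periodic three-body motions with $H<E$ fill a volume
$$C_3\,\lambda^4E^4,\qquad0<C_3<\infty.\tag{5.7}$$

### 5.4 Unequal masses

Let the masses be $m_\alpha$, and let $\xi_\alpha$ now denote mass times covariant velocity, which is the source of the field in [1, Sect. 3]. The right-hand side of the last equation of (2.3) becomes $\xi_\alpha/m_\alpha+v$. The only change in Sect. 5.1 is that
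$$\tau_1=\Big(\frac1{m_2}+\frac1{m_3}\Big)\frac{t}{2\kappa}+c_1,$$
and cyclically.

*If the numbers $1/m_\alpha$ are rationally independent, there is no bounded three-body motion with non-collinear $\xi$.* In a bounded motion all sides would be locked. Consider the times $\tau_1=j\pi$ with $j$ of a fixed parity. By Kronecker's theorem, the values of $(\tau_2,\tau_3)$ at these times are dense modulo $2\pi$. By (5.4), $U_2-U_3$ then takes both signs. Condition (5.5) now requires $K>0$ for even $j$ and $K<0$ for odd $j$, a contradiction.

## 6 Semiclassical Quantization

We return to equal masses and arbitrary $N\ge3$, and consider a motion satisfying (3.2) with $k=1$. In a tube around it, at fixed $\xi$, the function (2.2) solves the Hamilton–Jacobi equation. The corresponding WKB wave function is
$$\Psi_\xi(z)=|\Delta|^{1/2}\,e^{iF(z,\xi)/\hbar}.$$

The Lagrangian manifold $\xi=\text{const}$ is a graph over the tube and $\Delta\neq0$ there. Hence there are no caustics, and the quantum condition [10] contains no Maslov correction. Since $\sum_{\alpha<\beta}\xi_\alpha\cdot\xi_\beta=-H$, the change of $F$ in one period is exactly
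$$\oint\sum_\alpha p_\alpha\cdot dz_\alpha=2\pi\kappa H.$$
As in [1], we require the wave function to be single valued. This gives
$$E_n=\frac{4\pi\hbar}{|\lambda|}\,n,\qquad n=1,2,\dots\tag{6.1}$$
By the scaling symmetry of Sect. 2.2, bound motions exist at each of these energies. The levels do not depend on $N$, and no condition on a singular wall has been imposed.

The canonical angular momentum is $\sum z_\alpha\wedge p_\alpha=J+\kappa H$, and it is quantized in units of $\hbar$. At the energies (6.1) the same is then true of $J$. This contrasts with the fractional values of $J$ in the two-body bag of [1].

Abelian Chern–Simons charges [3] add a total derivative $\hbar\sum_{\alpha<\beta}\nu_{\alpha\beta}\dot\theta_{\alpha\beta}$ to $L$, with constant $\nu_{\alpha\beta}$. This leaves (A)–(C) unchanged and replaces $n$ in (6.1) by $n-\sum_{\alpha<\beta}\nu_{\alpha\beta}$.

We stress that (6.1) is a Bohr–Sommerfeld result. We have not constructed an $N$-body Schrödinger operator, whose definition involves an ordering problem.

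## 7 Conclusions and Outlook

The translational Chern–Simons interaction confines any number $N\ge3$ of particles of equal mass, for all time and on an open set of initial data. The only obstruction in terms of the covariant velocities is collinearity, which explains why the effect is absent from the two-body problem. The mechanism needs no singular wall: the holonomy acquired in one turn cancels the free flight in the flat coordinates. For three particles, every bounded motion is periodic and lies in the bag (1.1).

Several questions remain open. We do not know whether motions with $k>1$ in (3.2) occur, or whether bounded nonperiodic motions exist for $N\ge4$. Unequal masses with rationally dependent inverses are not covered by Sect. 5.4. Finally, the finite volume (5.7) suggests that the number of three-body bound states below $E$ grows like $(\lambda E/\hbar)^4$. Testing this requires an exact quantization.
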